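\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Smooth implosion of a monatomic gas]{A short proof of smooth implosion for monatomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Wang, Wei and Zhang showed that the 3-D isentropic Euler equations with $\gamma=5/3$ have smooth, repulsive, self-similar imploding profiles for a sequence of exponents tending to $3-\sqrt3$, and deduced blow-up for the compressible Navier--Stokes equations. We give a short proof of their theorem, with no computer assistance and no asymptotic analysis of Taylor coefficients. It rests on an odd symmetry of the phase portrait and on the absolute monotonicity of one separatrix in the quotient.
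\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the motion of an isentropic gas with density $\rho>0$ and velocity $\mathbf u$,
\begin{equation}\label{CNS}
\begin{cases}
\rho(\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\frac1\gamma\nabla\rho^\gamma=\nu\Delta\mathbf u,\\
\pa_t\rho+\dive(\rho\mathbf u)=0,
\end{cases}
\qquad y\in\R^3\ \text{or}\ \T^3 .
\end{equation}
This is the Euler system when $\nu=0$ and the Navier--Stokes system when $\nu=1$. A monatomic gas has $\gamma=5/3$.

\subsection{Historical background}

\subsubsection{Compressible Euler}
Self-similar implosions go back to Guderley \cite{Gud}, whose solutions contain a shock. Smooth ones were first constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1}. Their profiles are orbits of a planar system that cross a sonic point, which is a node. Smoothness there is obtained by shooting in the similarity exponent between two consecutive resonances of the node. The argument needs a certain series to be nonzero, and it excludes $\gamma=5/3$, where three equilibria collide at the limiting exponent instead of two. Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} found a smooth profile for every $\gamma>1$ by a computer-assisted shooting argument. More recently, smooth non-isentropic implosions were constructed in \cite{CSV}, and the known isentropic ones were shown in \cite{CRS} to be unstable to shock formation.

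\subsubsection{Compressible Navier--Stokes}
If the similarity exponent is large enough, viscosity is a lower order effect and an Euler profile produces a viscous singularity. This was proved in \cite{MRRS2}, in \cite{BCG} for $\gamma=7/5$, and without radial symmetry by Cao-Labora, G\'omez-Serrano, Shi and Staffilani \cite{CGSS}. Monatomic profiles with large enough exponent were constructed by Shao, Wang, Wei and Zhang \cite{SWWZ}. Theirs is the only earlier proof of Theorem \ref{main} known to us. It establishes two-sided bounds on the Taylor coefficients at the sonic point, uniformly in the order of the resonance, and uses Taylor polynomials of high degree as barriers. The lower bound depends on the positivity of a limit $\mathcal S_\infty$, which is checked by computer.

\subsubsection{Analytic curves through a node}
Near a saddle-node bifurcation, the separatrix of the saddle is generically singular at the node, and so differs from the analytic curve through the node; see Rousseau \cite{Rou}. Kristiansen and Szmolyan \cite{KS} related this mismatch to the mechanism of \cite{MRRS1}. For a class of unfoldings, they showed that the sign of one constant and the parity of the resonance determine on which side of the separatrix the analytic curve lies. We adopt this point of view, but obtain the necessary signs directly from the separatrix.

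\subsection{Main results}
Let $\gamma=5/3$ and $1<r<3-\sqrt3$. With $z=y/(T-t)^{1/r}$ and $Z=|z|$, the ansatz
\[
\mathbf u=\frac{(T-t)^{1/r-1}}{r}\,\mathbf U(z),\qquad
\rho^{1/3}=\frac{(T-t)^{1/r-1}}{3r}\,S(Z),\qquad \mathbf U(z)=U(Z)\frac zZ
\]
reduces the Euler system to
\begin{equation}\label{profile}
\begin{cases}
(r-1)U+(Z+U)\pa_ZU+\frac13S\pa_ZS=0,\\
(r-1)S+(Z+U)\pa_ZS+\frac13\left(\pa_ZU+\frac2ZU\right)S=0.
\end{cases}
\end{equation}
Define $\kappa\in(1,\sqrt3)$, $\eps\in(0,1)$ and $R>1$ by
\begin{equation}\label{param}
\kappa=\frac r{2-r},\qquad \eps^2=\frac{3-\kappa^2}2=\frac{4R}{(R+1)^2}.
\end{equation}
The map $r\mapsto R$ is an increasing homeomorphism from $(1,3-\sqrt3)$ onto $(1,\infty)$, and $\eps\to0$ as $R\to\infty$. We prove the main theorem of \cite{SWWZ} in the following form.

\begin{theorem}\label{main}
For every sufficiently large odd integer $N$ there is an exponent $r=r_N$, with $N<R<N+1$, for which \eqref{profile} has a solution such that $\mathbf U$ and $S$ are smooth on $\R^3$ and, for some $\eta>0$,
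\begin{gather}
S\gtrsim\langle Z\rangle^{1-r},\qquad
|\nabla^j\mathbf U|+|\nabla^jS|\lesssim_j\langle Z\rangle^{1-r-j}\quad(j\ge0),\label{decay}\\
1+\pa_ZU-\tfrac13|\pa_ZS|>\eta,\qquad 1+\frac UZ-\tfrac13|\pa_ZS|>\eta.\label{rep}
\end{gather}
The constants may depend on $N$. In particular, the exponents $r_N$ form a strictly increasing sequence with limit $3-\sqrt3$.
\end{theorem}

As in \cite{SWWZ}, the viscous consequence comes from a stability theorem, which we state for $\gamma=5/3$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{CGSS}}]\label{stab}
Let $\nu=1$ and $5/4<r<3-\sqrt3$, and let $(\mathbf U,S)$ be a smooth solution of \eqref{profile} satisfying \eqref{decay} and \eqref{rep}. For small $T>0$ there is a finite codimension set of smooth data, including non-radial data, with $\inf\rho_0>0$, on $\R^3$ or on a large torus, whose solutions of \eqref{CNS} blow up at time $T$. For each $z\in\R^3$, as $t\uparrow T$,
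\begin{align*}
r(T-t)^{1-1/r}\mathbf u\big(t,(T-t)^{1/r}z\big)&\to\mathbf U(z),\\
\big(3r(T-t)^{1-1/r}\big)^3\rho\big(t,(T-t)^{1/r}z\big)&\to S(|z|)^3.
\end{align*}
\end{theorem}

Since $3-\sqrt3>5/4$, and since the size of the torus can be changed by scaling, we recover the blow-up result of \cite{SWWZ}.

\begin{corollary}
For $\gamma=5/3$ and every sufficiently large odd $N$, the conclusion of Theorem \ref{stab} holds with $r=r_N$, on $\R^3$ and on $\T^3$.
\end{corollary}

We add three comments.
\begin{enumerate}[1.]
\item The proof of Theorem \ref{main} uses only classical tools: elementary ODE theory, the stable manifold theorem, and Pringsheim's theorem on power series. Theorem \ref{stab} is needed only for the corollary.
\item The coefficient estimates and the numerical input of \cite{SWWZ} are replaced by Lemma \ref{L:coef}, a short induction starting from three coefficients. Once that lemma is proved, nothing has to be estimated uniformly in $N$.
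\item The Emden variables, the orbit issuing from the center and the shooting strategy come from \cite{MRRS1}; the choice of odd $N$ is as in \cite{SWWZ}. To our knowledge, the new ingredients are the symmetry in Lemma \ref{L:sym}, the use of absolute monotonicity in Sections \ref{S:pos} and \ref{S:shoot}, and the treatment of \eqref{rep} through the identity \eqref{riccati}.
\end{enumerate}

Throughout, a prime denotes $\dd/\dd x$, where $x=\log Z$, and ``analytic'' means real analytic. From Section \ref{S:local} on, $\eps$ is smaller than a fixed absolute constant. Implicit constants may depend on $r$.

\section{The autonomous ODE system and outline of the proof}

\subsection{The autonomous system and its symmetry}
We rescale the Emden variables of \cite{MRRS1} and write
\begin{equation}\label{emden}
U=\frac{Z(p-\kappa)}{1+\kappa},\qquad S=\frac{3Zm}{1+\kappa},\qquad
\Gamma=1+\frac{m'}m,\qquad D=m^2-(1+p)^2 .
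\end{equation}
Since $r-1=(\kappa-1)/(\kappa+1)$, the system \eqref{profile} becomes
\begin{equation}\label{sys}
(1+p)p'+3m^2\Gamma=\kappa^2-p^2,\qquad p'=3(1-p)-3(1+p)\Gamma .
\end{equation}
Eliminating $p'$, or $\Gamma$, gives
\begin{equation}\label{solved}
3D\Gamma=2(p^2-\eps^2),\qquad Dp'=3(1-p)m^2-(1+p)(\kappa^2-p^2).
\end{equation}
Thus \eqref{sys} is a regular system off the sonic line $D=0$. We split Theorem \ref{main} into two statements.

\begin{theorem}[Existence]\label{T:exist}
For every sufficiently large odd $N$ there is $R\in(N,N+1)$ for which \eqref{sys} has an analytic solution $(p,m):\R\to(0,\infty)^2$ with the following properties.
\begin{enumerate}[(i)]
\item $(p,m)(0)=(\eps,1+\eps)$. For $x<0$ we have $D>0$ and $p>\eps$. For $x>0$ we have $D<0$.
\item $p$ and $Zm$ are analytic functions of $Z^2$ near $Z=0$, where $p=1$ and $Zm>0$.
\item $(p,m)\to(\kappa,0)$ as $x\to+\infty$.
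\end{enumerate}
\end{theorem}

\begin{proposition}[Repulsivity]\label{P:rep}
These solutions satisfy
\begin{gather}
m\gtrsim\e^{-rx},\qquad |\pa_x^j(p-\kappa)|+|\pa_x^jm|\lesssim_j\e^{-rx}\qquad(x\ge0,\ j\ge0),\label{decay2}\\
I_1:=1+p+p'-m|\Gamma|>0,\qquad I_2:=1+p-m|\Gamma|>0\qquad(x\in\R).\label{rep2}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By (ii), $\mathbf U=(p-\kappa)z/(1+\kappa)$ and $S>0$ are smooth on $\R^3$, and then \eqref{decay2} gives \eqref{decay}. The left sides in \eqref{rep} equal $I_1/(1+\kappa)$ and $I_2/(1+\kappa)$. They are continuous and positive, and they tend to $2-r$ as $Z\to0$ and to $1$ as $Z\to\infty$. Hence they have a positive lower bound.
\end{proof}

We now introduce the coordinate in which the symmetry appears. Put $c=(3+\kappa)/2$, and note that
\begin{equation}\label{cid}
(\kappa-1)c=\kappa-\eps^2 .
\end{equation}
For $p,m>0$ define $\theta\in(-1,1)$ by
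\begin{equation}\label{theta}
\frac{1+\theta}{1-\theta}=\frac{3m^2}{(\kappa+p)^2}.
\end{equation}

\begin{lemma}\label{L:sym}
We have
\begin{equation}\label{Did}
3(c-p)D=2(p^2-\eps^2)(c+2p)+\frac{2(\kappa+p)^2}{1-\theta}(c\theta-p).
\end{equation}
Where $D\ne0$, the system \eqref{sys} is equivalent to
\begin{equation}\label{sys2}
\begin{aligned}
D\theta'&=-\frac{2(\kappa+p)}{1-\theta}\cdot\frac23(1-\theta^2)(c\theta-p),\\
Dp'&=-\frac{2(\kappa+p)}{1-\theta}\,\big[(\kappa-1)p-\theta(\kappa-p^2)\big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients of $p$ gives
\[
3(1+p)^2(c-p)=(c+p)(\kappa+p)^2-2(p^2-\eps^2)(c+2p).
\]
Subtracting this from $3m^2(c-p)$ and using \eqref{theta}, we get \eqref{Did}. Next, by \eqref{theta} and \eqref{sys},
\[
\frac{\theta'}{1-\theta^2}=\Gamma-1-\frac{p'}{\kappa+p}=\frac{2\,[(c+2p)\Gamma-(c-p)]}{\kappa+p}.
\]
Multiply by $D$ and use \eqref{solved} and \eqref{Did} to obtain the first equation of \eqref{sys2}. The second is the second equation of \eqref{solved}, because $(1\pm p)(\kappa\mp p)=\kappa-p^2\pm(\kappa-1)p$.
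\end{proof}

The orbits therefore solve
\begin{equation}\label{A}
\tfrac23(1-\theta^2)(c\theta-p)\frac{\dd p}{\dd\theta}=(\kappa-1)p-\theta(\kappa-p^2),
\end{equation}
which is invariant under $(\theta,p)\mapsto(-\theta,-p)$. Let $\theta_*=\eps/c$. In the notation of \cite{MRRS1,SWWZ}, the relevant singular points $(\theta,p)$ are
\[
P_6=(1,1),\quad P_2=(\theta_*,\eps),\quad P_5=(0,0),\quad P_3=(-\theta_*,-\eps),\quad P_4=(-1,\kappa).
\]
The profile will be a graph over $-1<\theta<1$ that runs from $P_6$ (the center) through the sonic point $P_2$ to $P_4$ (spatial infinity).

The collision of $P_2$, $P_5$ and $P_3$ at $\eps=0$ is thus a symmetric pitchfork. We pass to the quotient by setting, for $\theta>0$,
\begin{equation}\label{quot}
s=\theta^2,\qquad p=c\theta\,(1-f(s)),\qquad s_*=\theta_*^2,\qquad\lambda=\kappa/c .
\end{equation}
Dividing \eqref{A} by $c^2\theta/3$ and using \eqref{cid}, we find
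\[
2(1-s)f\Big(1-f-2s\frac{\dd f}{\dd s}\Big)=3s(1-f)^2-3s_*-\frac{3(\kappa-1)}cf .
\]
Since $2c+3(\kappa-1)=4\kappa$, this is
\begin{equation}\label{E}
4s(1-s)f\frac{\dd f}{\dd s}=4(\lambda+s)f-(2+s)f^2-3(s-s_*).
\end{equation}
The sonic point is now $(s,f)=(s_*,0)$. We record that $\lambda<3/4$, that $(\lambda,s_*)\to(\sqrt3-1,0)$ as $\eps\to0$, and that
\begin{equation}\label{ids}
1+\lambda=\frac{3(1+\kappa)}{2c},\qquad 3(1-s_*)=(1+\lambda)^2,\qquad \lambda+s_*=\frac{1+\lambda}c .
\end{equation}

\subsection{Outline of the proof: existence}\

\textbf{Step 1.} The saddles $P_6$ and $P_5$ have separatrices $f_F$ and $f_S$. They reach the sonic point from the right and from the left, with the same slope. Near that point a normal form makes \eqref{E} linear.

\textbf{Step 2.} All Taylor coefficients of $f_S$ at $s=0$, except the constant one, are positive. It follows that $f_S$ is singular at $s_*$, and that its derivatives are positive on $[0,s_*)$.

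\textbf{Step 3.} At integer $R$, Step 2 forces the resonant coefficient of the normal form to be positive. The intermediate value theorem then gives an $R\in(N,N+1)$ for which $f_F$ is analytic at $s_*$. For odd $N$, Step 2 also forces the continuation of $f_F$ to lie below $f_S$.

\textbf{Step 4.} This is the side of the separatrix from which orbits go to $P_4$.

\subsection{Outline of the proof: repulsivity}
The bounds \eqref{decay2} follow by linearizing at $P_4$. Both inequalities in \eqref{rep2} reduce to a lower bound for one quantity $\omega$, which solves a Riccati equation. The barriers for $\omega$ are $p^2/6$ inside the sonic sphere and $0$ outside it.

\medskip
\noindent\textbf{Organization of the paper.} Steps 1--4 occupy Sections \ref{S:local}--\ref{S:global}, in that order. Section \ref{S:rep} proves Proposition \ref{P:rep}.

\section{Solutions near the sonic point}\label{S:local}

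\subsection{The two separatrices}
Put $\xi=s-s_*$ and $f=\xi v$. Then \eqref{E} becomes
\begin{equation}\label{V}
\xi\frac{\dd v}{\dd\xi}=\Phi(\xi,v):=\frac{Q(s,v)}{4s(1-s)v},
\end{equation}
where
\[
Q(s,v)=4(\lambda+s)v-3-\big[4s(1-s)+(2+s)\xi\big]v^2 .
\]
By \eqref{ids}, $(\lambda+s_*)^2=3s_*(1-s_*)/\eps^2$. Hence $Q(s_*,\cdot)$ has two positive roots $a<a_+$, and $(a+a_+)^2=4aa_+/\eps^2$. Comparison with \eqref{param} gives $a_+=Ra$, so
\begin{equation}\label{Phi0}
\Phi(0,v)=\frac{a_+-v}{v}\,(v-a),\qquad \pa_v\Phi(0,a)=R-1=:\beta .
\end{equation}
As $\eps\to0$, the root $a$ stays bounded and $s_*a_+\to\sqrt3-1$.

Consider the vector field whose components $\dot s$ and $\dot f$ are $4s(1-s)f$ and the right side of \eqref{E}. Let $\mu>0$ solve $2\mu^2+4\lambda\mu=3s_*$. There are two hyperbolic saddles:
\begin{itemize}
\item $(0,-\mu)$, with eigenvalues $-4\mu$ and $4(\lambda+\mu)$;
\item $(1,\frac13(1+\lambda))$, with eigenvalues $-\frac43(1+\lambda)$ and $2(1+\lambda)$. Here $p=1$.
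\end{itemize}
In both cases the unstable manifold is vertical. By the analytic stable manifold theorem, the stable manifolds are the graphs of solutions $f_S$ and $f_F$ of \eqref{E}, analytic near $s=0$ and $s=1$ respectively, which depend continuously on $R$. Write $v_S=f_S/\xi$ and $v_F=f_F/\xi$.

\begin{lemma}\label{L:sep}
The solution $f_S$ extends analytically to $[0,s_*)$, and $f_F$ extends analytically to $(s_*,1]$. We have $v_S,v_F>1/2$, and $p>\eps$ along $f_F$. Moreover, near $\xi=0$ both $v=v_S$ and $v=v_F$ satisfy $|v-a|\lesssim|\xi|^{1/3}$, locally uniformly in $R$.
\end{lemma}

\begin{proof}
For $0\le s\le1$,
\[
Q(s,\tfrac12)=2\lambda-3+\tfrac12s+\tfrac34s^2+\tfrac14(2+s)s_*<-\tfrac14+\tfrac34s_*<0,
\]
while $Q(s,2)=8\lambda-3+O(s_*)>0$ for $0\le s\le s_*$. At $s=0$ we have $v_S=3/(4\lambda+2\mu)\in(\frac12,2)$. By \eqref{V}, $v_S$ remains in this interval as $s$ increases to $s_*$.

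At $s=1$ we have $v_F=1/(1+\lambda)>\frac12$, and in the same way $v_F$ remains above $\frac12$ as $s$ decreases. In particular $c\theta-p>0$ along $f_F$. When $p=\eps$ and $\theta>\theta_*$, the right side of \eqref{A} equals $(\kappa-\eps^2)(\theta_*-\theta)<0$, so $\dd p/\dd\theta<0$. Hence $p$, which starts at $1$, remains above $\eps$ as $\theta$ decreases. This means that
\[
f_F<1-\frac{\theta_*}\theta=\frac{\xi}{\theta(\theta+\theta_*)}<\frac\xi{2s_*}.
\]
So both solutions extend as claimed, with $\frac12<v<\frac1{2s_*}$. On this range
\[
\frac{a_+-v}{v}\ge2s_*a_+-1>\frac13 ,
\]
because $2s_*a_+-1\to2\sqrt3-3$. Also $\Phi(\xi,v)=\Phi(0,v)+O(|\xi|)$ there, for $|\xi|\le s_*/2$. The last assertion follows from \eqref{Phi0} and Gr\"onwall's inequality in the variable $\log(1/|\xi|)$.
\end{proof}

\subsection{The normal form}
The next lemma is a case of the Poincar\'e--Dulac theorem; see \cite[Chapter 5]{Arn}. We include the proof because we need continuity in the parameter up to two resonances.

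\begin{lemma}\label{L:nf}
Fix a large integer $n$, and let $\beta$ range over $[n,n+1]$. There are real numbers $b_n,b_{n+1}$ and an analytic function $H(\xi,v)$, all continuous in $\beta$, such that $H(0,a)=0$, $\pa_vH(0,a)=1$ and
\[
\xi\pa_\xi H+\Phi\,\pa_vH=\beta H-b_n\xi^n-b_{n+1}\xi^{n+1}.
\]
The function $H$ is defined on a ball about $(0,a)$ whose radius does not depend on $\beta$.
\end{lemma}

\begin{proof}
Let $q=v-a+\xi\,\pa_\xi\Phi(0,a)/(\beta-1)$ and $\zeta=(\xi,q)$. In these coordinates $\cX=\xi\pa_\xi+\Phi\pa_v$ takes the form
\[
\cX=\xi\pa_\xi+\big(\beta q+O(|\zeta|^2)\big)\pa_q .
\]
Up to terms of higher degree, $\cX-\beta$ multiplies $\xi^iq^j$ by $i+(j-1)\beta$. For $i+j\ge2$ this factor has modulus at least $1$, unless the monomial is $\xi^n$ or $\xi^{n+1}$. Working degree by degree, we find a real polynomial $H_0=q+O(|\zeta|^2)$ and numbers $b_n,b_{n+1}$, continuous in $\beta$, such that
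\[
g:=(\cX-\beta)H_0+b_n\xi^n+b_{n+1}\xi^{n+1}=O(|\zeta|^{n+2}).
\]
Let $\varphi_\tau$ be the flow of $-\cX$. On a small complex ball, independent of $\beta$, we have $|\varphi_\tau(\zeta)|\le2\e^{-\tau}|\zeta|$ for $\tau\ge0$. Since $\beta\le n+1$, the integral
\[
H_1(\zeta)=\int_0^\infty\e^{\beta\tau}g(\varphi_\tau(\zeta))\,\dd\tau
\]
converges uniformly. It is holomorphic in $\zeta$, continuous in $\beta$, and $O(|\zeta|^{n+2})$. Integration by parts gives $(\cX-\beta)H_1=g$. Take $H=H_0-H_1$.
\end{proof}

Near $(0,a)$ we can solve $h=H(\xi,v)$ in the form $v=V(\xi,h)$, with $V$ analytic and $\pa_hV(0,0)=1$. Equation \eqref{V} is then equivalent to
\[
\xi\frac{\dd h}{\dd\xi}=\beta h-b_n\xi^n-b_{n+1}\xi^{n+1}.
\]
On either side of $\xi=0$, its solutions are
\begin{align}
h&=\frac{b_n\xi^n}{\beta-n}-\frac{b_{n+1}\xi^{n+1}}{n+1-\beta}+C|\xi|^\beta
&&\text{if }n<\beta<n+1,\label{nonres}\\
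h&=b_k\,\xi^k\log\frac1{|\xi|}+\text{a polynomial}
&&\text{if }\beta=k\in\{n,n+1\}.\label{res}
\end{align}
By Lemma \ref{L:sep}, these formulas apply to $v_S$ for small $\xi<0$ and to $v_F$ for small $\xi>0$. We denote the corresponding constants in \eqref{nonres} by $C_S$ and $C_F$. The choice $C=0$ gives a solution $v_L$ of \eqref{V} that is analytic at $\xi=0$.

\section{Positivity of the Taylor coefficients of the separatrix}\label{S:pos}

Write $f_S=-\mu+\sum_{k\ge1}\alpha_ks^k$.

\begin{lemma}\label{L:coef}
We have $\alpha_1>1$, $\alpha_2>0$, and $\alpha_k\ge2\alpha_{k-1}$ for all $k\ge3$.
\end{lemma}

\begin{proof}
Let $G_k=\sum_{j=1}^{k-1}\alpha_j\alpha_{k-j}$, so that $G_1=0$. Write \eqref{E} as
\[
2s(1-s)\frac{\dd (f^2)}{\dd s}+(2+s)f^2=4(\lambda+s)f-3(s-s_*).
\]
For $k\ge1$ the coefficient of $s^k$ in $f_S^2$ is $G_k-2\mu\alpha_k$. Hence $4(\lambda+2\mu)\alpha_1=(1+\mu)(3+\mu)$ and, for $k\ge2$,
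\begin{equation}\label{rec}
4[\lambda+(k+1)\mu]\alpha_k=(2k-3)(G_k-G_{k-1})+5G_k-[4-(4k-6)\mu]\alpha_{k-1}.
\end{equation}
In the limit $\eps\to0$ we have $\mu=0$ and $4\lambda=4(\sqrt3-1)<3$. The limiting values of the first three coefficients therefore satisfy $\alpha_1=3/(4\lambda)>1$ and
\begin{align*}
3\alpha_2&>6\alpha_1^2-4\alpha_1>2\alpha_1^2,\\
4\lambda\alpha_3&=16\alpha_1\alpha_2-3\alpha_1^2-4\alpha_2>\big(16-\tfrac92-4\big)\alpha_2=\tfrac{15}2\alpha_2 .
\end{align*}
By continuity, for small $\eps$ we have $\alpha_1>1$, $\alpha_2>0$, $\alpha_3>2\alpha_2$ and $\mu\le1/8$.

Let $k\ge4$, and assume that $\alpha_j\ge2\alpha_{j-1}$ for $3\le j<k$. Then $G_k\ge2\alpha_1\alpha_{k-1}\ge2\alpha_{k-1}$, and
\begin{align*}
G_k-G_{k-1}&=\sum_{j=1}^{k-3}\alpha_j(\alpha_{k-j}-\alpha_{k-j-1})+\alpha_2\alpha_{k-2}+\alpha_1(\alpha_{k-1}-\alpha_{k-2})\\
&\ge2\alpha_1(\alpha_{k-1}-\alpha_{k-2})\ge\alpha_{k-1}.
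\end{align*}
So the right side of \eqref{rec} is at least $(2k+3)\alpha_{k-1}$. The factor multiplying $\alpha_k$ on the left is at most $(k+7)/2$. As $2k+3\ge k+7$, we conclude that $\alpha_k\ge2\alpha_{k-1}$.
\end{proof}

We recall Pringsheim's theorem \cite[Theorem IV.6]{FS}: if a power series has nonnegative coefficients and radius of convergence $s_1\in(0,\infty)$, then its sum cannot be continued analytically across the point $s_1$.

\begin{proposition}\label{P:abs}
All derivatives of $v_S$ are positive on $[0,s_*)$, and $v_S$ has no analytic continuation across $s_*$.
\end{proposition}

\begin{proof}
Let $s_1$ be the radius of convergence of $\sum\alpha_ks^k$. Lemma \ref{L:coef} gives $s_1\le1/2$. Since $f_S$ is analytic on $[0,s_*)$, Pringsheim's theorem gives $s_1\ge s_*$.

Suppose that $s_1>s_*$. The sum $f_S$ of the series solves \eqref{E} on $[0,s_1)$, is increasing, and vanishes at $s_*$. Near $s_1$ it is therefore bounded below by a positive constant, and \eqref{E} gives $\dd f_S/\dd s\lesssim f_S$. So $f_S$ has a finite positive limit at $s_1$. Equation \eqref{E} is regular at the limit point, and $f_S$ continues analytically across $s_1$. This contradicts Pringsheim's theorem.

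Thus $s_1=s_*$, and $f_S=\xi v_S$ is singular there. Finally, $f_S\to0$ as $s\uparrow s_*$, so $\mu=\sum\alpha_ks_*^k$ and
\[
v_S=\sum_{k\ge1}\alpha_k\,\frac{s_*^k-s^k}{s_*-s}\qquad(0\le s<s_*).
\]
This is a power series in $s$ with positive coefficients.
\end{proof}

\section{Smooth passage through the sonic point}\label{S:shoot}

We use the notation of Lemma \ref{L:nf}. Proposition \ref{P:abs} determines all the signs that we need.

\begin{lemma}\label{L:signs}
If $\beta=k\in\{n,n+1\}$, then $b_k>0$. If $n<\beta<n+1$, then $(-1)^{n+1}C_S>0$.
\end{lemma}

\begin{proof}
Let $h=H(\xi,v_S)$ and $k=\lceil\beta\rceil$. The coefficient in question is nonzero, for otherwise $h$ would be a polynomial and $v_S=V(\xi,h)$ would continue analytically across $s_*$. By \eqref{nonres} and \eqref{res}, the derivatives of $h$ of order less than $k$ are bounded as $\xi\uparrow0$, whereas
\[
\frac{\dd^kh}{\dd\xi^k}=O(1)+
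\begin{cases}
k!\,b_k\log(1/|\xi|),&\beta=k,\\
(-1)^{n+1}C_S\,\beta(\beta-1)\cdots(\beta-n)\,|\xi|^{\beta-n-1},&n<\beta<n+1,
\end{cases}
\]
is unbounded. By the chain rule,
\[
\frac{\dd^kv_S}{\dd\xi^k}=(1+o(1))\frac{\dd^kh}{\dd\xi^k}+O(1).
\]
The left side is positive, so $\dd^kh/\dd\xi^k\to+\infty$.
\end{proof}

\begin{proposition}\label{P:shoot}
For every sufficiently large odd $N$ there is $R\in(N,N+1)$ for which $f_F$ continues analytically across $s_*$, with slope $a$. Immediately to the left of $s_*$, the continuation lies strictly below $f_S$.
\end{proposition}

\begin{proof}
Take $n=N-1$. By Lemma \ref{L:sep} there is $\xi_0>0$ such that $(\xi,v_F)$ lies in the domain of $H$ for all $0<\xi\le\xi_0$ and all $\beta\in[n,n+1]$. The value $h_0(\beta)$ of $H(\xi,v_F)$ at $\xi=\xi_0$ is continuous on the closed interval $[n,n+1]$. In its interior, \eqref{nonres} gives
\[
C_F\,\xi_0^\beta=h_0(\beta)-\frac{b_n(\beta)\,\xi_0^n}{\beta-n}+\frac{b_{n+1}(\beta)\,\xi_0^{n+1}}{n+1-\beta}.
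\]
By Lemma \ref{L:signs}, this continuous function tends to $-\infty$ as $\beta\downarrow n$ and to $+\infty$ as $\beta\uparrow n+1$. It therefore has a zero, and for that parameter $v_F=v_L$ for small $\xi>0$. Since $n$ is even, $C_S<0$. Hence $v_S<v_L$, that is, $\xi v_L<f_S$, for small $\xi<0$.
\end{proof}

\section{Continuation of the solution curve}\label{S:global}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Fix $R$ as in Proposition \ref{P:shoot}. Through \eqref{quot}, the continued function $f_F$ gives a solution $p(\theta)$ of \eqref{A}, analytic near $[\theta_*,1]$, with $p(1)=1$ and $p(\theta_*)=\eps$. By Lemma \ref{L:sep}, $\eps<p<c\theta$ on $(\theta_*,1]$. Likewise $f_S$ gives a solution $p_S>c\theta$ on $(0,\theta_*)$, and $p>p_S$ immediately to the left of $\theta_*$.

\smallskip
\textbf{Step 1: the curve reaches $P_4$.} For $p>c\theta$, use \eqref{cid} to write \eqref{A} as
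\begin{equation}\label{A2}
\tfrac23(1-\theta^2)\frac{\dd p}{\dd\theta}=\frac{\theta(\eps^2-c^2\theta^2)}{p-c\theta}-(\kappa-1)-\theta(p+c\theta).
\end{equation}
The right side grows at most linearly in $p$. So the solution can be continued to the left within $\theta>-1$ as long as $p-c\theta$ stays away from $0$.

For $0<\theta<\theta_*$ the right side of \eqref{A2} is decreasing in $p$. Thus $p-p_S$, which is a lower bound for $p-c\theta$, increases as $\theta$ decreases. The solution therefore reaches $\theta=0$, with $p(0)>0$. For $-1<\theta<0$, the right side of \eqref{A2} equals $-\kappa/c<0$ on $p=0$, so $p$ stays positive as $\theta$ decreases. Hence $p$ is analytic on $(-1,1]$, and
\[
p>\max\{0,c\theta\}\qquad(-1<\theta<\theta_*).
\]
For $\theta$ near $-1$, uniformly in $p>0$, the right side of \eqref{A2} is
\[
\frac{1+p}{c+p}\,(p-\kappa)+O\big((1+\theta)(1+p)\big).
\]
Since $(1+p)/(c+p)\ge1/c$ and $\int_{-1}^0\dd\theta/(1-\theta^2)=\infty$, Gr\"onwall's inequality gives $p\to\kappa$ as $\theta\downarrow-1$. Define $m>0$ by \eqref{theta}. Then $m\to0$ in the same limit.

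\smallskip
\textbf{Step 2: the sonic line is crossed only once.} By \eqref{Did}, $D>0$ for $\theta>\theta_*$, and $D=0$ at $\theta_*$, where consequently $m=1+\eps$. The same identity gives $D<0$ if $\theta<\theta_*$ and $p\le\eps$. If $\theta<\theta_*$ and $p>\eps$, then \eqref{theta} and $\kappa>1$ give
\[
\frac m{\kappa+p}<\frac{1+\eps}{\kappa+\eps}<\frac{1+p}{\kappa+p},
\]
so again $D<0$. At $\theta_*$, the $\theta$-derivatives of $c\theta-p$ and of $p$ are $2cs_*a>0$ and $c(1-2s_*a)>0$. By \eqref{Did}, the zero of $D$ is simple. We conclude that $(c\theta-p)/D$ is analytic and positive on $(-1,1)$.

\smallskip
\textbf{Step 3: the radial variable.} Define $\theta(x)$ by
\begin{equation}\label{thetax}
\theta'=-\frac43(\kappa+p)(1+\theta)\frac{c\theta-p}{D},\qquad\theta(0)=\theta_* .
\end{equation}
The right side is an analytic negative function of $\theta\in(-1,1)$, and it is $O(1+\theta)$ near $-1$. At $\theta=1$, the function $(1-\theta)D$ is analytic and equals $\frac23(1+\kappa)^2$, while $c\theta-p=\frac12(1+\kappa)$. So the right side of \eqref{thetax} is analytic at $\theta=1$ and equals $-2(1-\theta)+O((1-\theta)^2)$. It follows that $\theta(x)$ is an analytic decreasing bijection from $\R$ onto $(-1,1)$. By \eqref{A} and Lemma \ref{L:sym}, $(p,m)$ solves \eqref{sys} for $x\ne0$, and by continuity also at $x=0$. Properties (i) and (iii) were proved above.

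Finally, integrating \eqref{thetax} near $\theta=1$ gives $Z^2=\e^{2x}=(1-\theta)\psi(\theta)$, with $\psi$ analytic and positive at $1$. By the inverse function theorem, $\theta$ is an analytic function of $Z^2$ near $Z=0$. The same then holds for $p$ and for
\[
Zm=(\kappa+p)\sqrt{(1+\theta)\psi(\theta)/3}>0 .
\]
This is (ii).
\end{proof}

\section{Proof of the repulsivity estimates}\label{S:rep}

We prove Proposition \ref{P:rep}.

\subsection{Proof of (\ref{decay2})}
Near $(p,m)=(\kappa,0)$ we have $D\neq0$, and by \eqref{solved} $\Gamma$ is an analytic function of $(p,m)$, equal to $1-r$ at that point. From \eqref{solved} and $m'=m(\Gamma-1)$, the vector $Y=(p-\kappa,m)$ solves an analytic system
\[
Y'=-rY+O(|Y|^2).
\]
Since $Y\to0$, we get $|Y|\lesssim\e^{-rx}$. Differentiating the system gives the same bound for every derivative of $Y$. Lastly, $m'/m=-r+O(\e^{-rx})$, so $m\gtrsim\e^{-rx}$.

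\subsection{Proof of (\ref{rep2})}
We first note that
\begin{equation}\label{pk}
p<\kappa<2\qquad(x\ge0).
\end{equation}
Indeed, $E=(1+p)^2+3m^2$ satisfies $E'=2(\kappa^2-p^2-3m^2)$ by \eqref{sys}, and $E(0)=4(1+\eps)^2<(1+\kappa)^2$. At a point where $E=(1+\kappa)^2$ we would have $p<\kappa$ and $E'=4(p-\kappa)<0$. So $E$ never reaches this level, and \eqref{pk} follows.

Now set
\[
\omega=2-p-2(1+p)\Gamma .
\]
By this definition and \eqref{sys},
\begin{equation}\label{omrel}
p'=\tfrac32(\omega-p),\qquad 2(1+p)\Gamma=2-p-\omega,\qquad 2(1+p)(1-\Gamma)=3p+\omega .
\end{equation}
Differentiating $3D\Gamma=2(p^2-\eps^2)$ and inserting \eqref{omrel}, we obtain
\begin{align*}
3D\Gamma'&=\big[4p+6(1+p)\Gamma\big]p'+6\big[(1+p)^2+D\big]\Gamma(1-\Gamma)\\
&=6(2\omega-\omega^2-p^2)+6D\Gamma(1-\Gamma).
\end{align*}
Since $\omega'=-(1+2\Gamma)p'-2(1+p)\Gamma'$, this yields
\begin{equation}\label{riccati}
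D\omega'=4(1+p)(p^2-2\omega+\omega^2)-D\Gamma(3p+5\omega)+\tfrac32D(p-\omega).
\end{equation}

\begin{lemma}\label{L:omega}
We have $\omega>p^2/6$ for $x\le0$, and $\omega>0$ for $x>0$.
\end{lemma}

\begin{proof}
At $x=0$, \eqref{riccati} gives $2\omega=p^2+\omega^2\ge p^2$, so the claim holds there.

For $x<0$ we have $D>0$ and $\Gamma>0$. As $x\to-\infty$, Theorem \ref{T:exist}(ii) gives $p\to1$ and $\Gamma\to0$, so $\omega\to1$. Suppose that $\omega-p^2/6$ has a first zero in $x<0$. Its derivative there is nonpositive. At that point $p<2$, because $\omega$ and $\Gamma$ are positive, and so $p>\omega$. Using \eqref{riccati} and $D\Gamma<\frac23p^2$, we get
\begin{align*}
D\big(\omega-\tfrac16p^2\big)'&=4(1+p)\big(\tfrac23p^2+\omega^2\big)-D\Gamma\big(3p+\tfrac56p^2\big)+\tfrac12D(3+p)(p-\omega)\\
&>p^2\big(\tfrac83+\tfrac23p-\tfrac59p^2\big)>0,
\end{align*}
a contradiction.

For $x>0$ we have $D<0$. As $x\to+\infty$, $\omega\to\kappa>0$. Suppose that $\omega$ has a last zero in $x>0$. There $\omega'\ge0$, and $\Gamma=\frac{2-p}{2(1+p)}>0$ by \eqref{pk}. Hence $p<\eps<\frac12$ by \eqref{solved}, and so $\Gamma>\frac12$. Then \eqref{riccati} gives
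\[
D\omega'=4(1+p)p^2-\tfrac32Dp\,(2\Gamma-1)>0,
\]
which is again a contradiction.
\end{proof}

We finish the proof of \eqref{rep2} according to the sign of $\Gamma$.

\smallskip
\emph{Case $\Gamma\ge0$.} By \eqref{omrel} and \eqref{solved},
\[
I_1=2\omega-J,\qquad I_2=\tfrac12(3p+\omega)-J,\qquad
J:=(m-1-p)\Gamma=\frac{2(p^2-\eps^2)}{3(m+1+p)} .
\]
If $x>0$, then $J\le0$. If $x\le0$, then $m\ge1+p$, so $J<p^2/3$; moreover $p<2$, because $\omega>0$. In both cases Lemma \ref{L:omega} gives $I_1>0$ and $I_2>0$.

\smallskip
\emph{Case $\Gamma<0$.} Here $x>0$, $m<1+p$ and $\eps<p<2$. By \eqref{sys},
\[
I_1=4-2p+\big(3(1+p)-m\big)|\Gamma|>0 .
\]
For $I_2$ we argue as in \cite[Section 7]{SWWZ}. Lemma \ref{L:omega} and \eqref{omrel} show that $\Gamma<1$ everywhere. So $m$ is decreasing, and $m<1+\eps$ for $x>0$. Therefore
\[
|\Gamma|<\frac{2(p^2-\eps^2)}{3\big[(1+p)^2-(1+\eps)^2\big]}=\frac{2(p+\eps)}{3(p+\eps+2)}<1,
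\]
and $I_2>1+p-m>0$. This proves Proposition \ref{P:rep}, and with it Theorem \ref{main}. \qed

\end{document}
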